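\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{hyp}[theorem]{Hypothesis}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

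\title{Linear concentration models with binomial vanishing ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A linear concentration model consists of the Gaussian distributions whose concentration matrices lie in a fixed linear space. Colored graphical models are the main examples. We characterize all such spaces that contain the identity matrix and have a binomial vanishing ideal, in terms of Jordan algebras and an operation that we call pendant extension. We deduce that each of these ideals has a squarefree Gr\"obner basis in degrees one and two, and that the model has maximum likelihood degree one. The results persist under a large class of orthogonal changes of coordinates, but not under arbitrary complex linear changes.
\end{abstract}

\maketitle

\noindent{\small\textbf{\emph{Keywords}}: linear concentration models, colored Gaussian graphical models, block graphs, Jordan algebras, toric varieties, Gr\"obner bases.}

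\section{Introduction}

A Gaussian graphical model prescribes zeros in the concentration matrix $K=\Sigma^{-1}$ of a multivariate normal distribution. H{\o}jsgaard and Lauritzen \cite{HL08} lowered the number of parameters further by coloring the graph and equating concentrations of the same color. Their RCOP models are those whose color classes are the orbits of a group of automorphisms. All of these are \emph{linear concentration models}: $K$ ranges over the positive definite matrices in a subspace $\cL$ of the space $\Sym^n$ of real symmetric matrices. General subspaces also allow constraints such as $k_{12}=-k_{34}$ or $k_{12}=2k_{13}$, and they arise from colored models as soon as the random vector is rotated.

The covariance matrices of the model are dense in a variety $\cL^{-1}$. Its vanishing ideal $I_\cL$ is used to test the model and to study maximum likelihood estimation \cite{SU10}. Both tasks are much easier when $I_\cL$ is generated by \emph{binomials}, by which we mean polynomials with at most two terms.

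Misra and Sullivant \cite{MS21} proved that uncolored block graphs have toric ideals generated in degree at most two. Coons, Maraj, Misra and Sorea \cite{CMMS23} extended this to RCOP block graphs and conjectured that no other colored graph has a toric ideal. The strongest result so far is due to Biaggi, Draisma and Mi\v{s}inov\'a \cite{BDM25}, who refuted the conjecture. They showed that the ideal of a connected colored graph is generated by differences of monomials exactly when the graph is a triangle-regular block graph, and that the linear and quadratic generators of \cite{CMMS23} then suffice. Binomiality after a linear change of coordinates is studied in \cite{KV24,CMR24,BDGMM26}, through algorithms and special families.

Our main theorem removes the graph from the hypotheses and strengthens the conclusion. A pendant extension (Definition~\ref{def:pendant}) is a linear algebra version of gluing cliques to a graph at single vertices. A chain of such extensions produces an explicit finite list of \emph{walk matrices} (Definition~\ref{def:chain}).

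\begin{theorem}\label{thm:intro}
Let $\cL\subseteq\Sym^n$ be any linear space that contains the identity matrix. The following are equivalent.
\begin{enumerate}
\item The ideal $I_\cL$ is generated by binomials.
\item The ideal $I_\cL$ has a Gr\"obner basis of binomials of degrees one and two with squarefree leading terms.
\item The space $\cL$ is obtained from a Jordan algebra by a chain of pendant extensions whose walk matrices have pairwise disjoint supports.
\end{enumerate}
In this case $\R[\Sigma]/I_\cL$ is normal, Cohen--Macaulay and Koszul, and the model has maximum likelihood degree one. The same holds when the entries of $\Sigma$ are replaced by its coordinates in any adapted orthogonal basis of $\Sym^n$ (Definition~\ref{def:adapted}).
\end{theorem}

The theorem goes beyond \cite{CMMS23,BDM25} in three ways. First, it applies to arbitrary linear constraints, where binomial models need not live on block graphs or even on chordal graphs (Example~\ref{ex:chain}). Second, for the colored graphs of those papers it upgrades generation in degrees one and two to a squarefree Gr\"obner basis. Third, it characterizes the toric structure that is revealed by adapted orthogonal coordinates, which include all rotations of the random vector. It does not classify the models that become binomial after an arbitrary linear change of coordinates. Example~\ref{ex:cubic} shows that the ideals of such models can require cubic generators.

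The proof starts from the observation that the vector fields $\Sigma B\Sigma$ with $B\in\cL$ are tangent to $\cL^{-1}$. In toric coordinates, their terms of highest degree force some of the variances to be unconstrained. This allows us to take the model apart by linear regression, and then to build a Gr\"obner basis one extension at a time. Regression along simplicial vertices is classical \cite{Lau96}, and a colored form underlies the block Cholesky spaces of \cite{CGIK26}. The Gr\"obner basis step adapts the sorting technique of \cite[Chapter~14]{Stu96}, in the spirit of the nested configurations of \cite{AHOT08}. Gr\"obner basis methods for uncolored block graphs appear already in \cite{MS21}.

\textbf{Structure of the paper.} Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:pendant} introduces pendant extensions and the parametrization they provide. Section~\ref{sec:properties} derives the basic properties of binomial models, and Section~\ref{sec:jordan} reduces every such model to a Jordan algebra. Section~\ref{sec:main} constructs the Gr\"obner basis, proves the main theorem, and discusses its limits.

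\section{Preliminaries}\label{sec:prelim}

\subsection{The vanishing ideal of a linear concentration model}
We equip real matrices with the inner product $\ip{A}{B}=\tr(A^\top B)$. Let $\cL\subseteq\Sym^n$ be a linear space containing the identity matrix $\Id$. Every colored graph whose vertex colors differ from its edge colors gives such a space. After rescaling the variables, so does every space that contains a positive definite diagonal matrix.

We write $\cL^{-1}$ for the complex Zariski closure of the set of inverses of matrices in $\cL$, and $I_\cL\subseteq\R[\Sigma]$ for its ideal. The variety $\cL^{-1}$ is irreducible and its real points are dense, so polynomial identities can be checked at generic real points. Inversion is an automorphism of the set of invertible matrices. Hence $\cL^{-1}$ is smooth at each of its invertible points $\Sigma$, with tangent space spanned by $\Sigma\cL\Sigma$.

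Let $\pi$ and $\pi^\perp$ be the orthogonal projections of $\Sym^n$ onto $\cL$ and $\cL^\perp$. The \emph{maximum likelihood degree} is the number of invertible $\Sigma\in\cL^{-1}$ with $\pi(\Sigma)=\pi(C)$, for a generic sample covariance matrix $C$. The maximum likelihood estimate, when it exists, is the positive definite solution of this equation \cite{SU10}.

A \emph{Jordan algebra} is a subspace of $\Sym^n$ that is closed under squaring, and therefore under $(Y,Z)\mapsto YZ+ZY$. If it contains $\Id$, then it contains the inverse of each of its invertible elements, because the inverse is a polynomial in the element; see \cite{Jen88}.

A \emph{frame} is a list $e_1,\dots,e_r$ of nonzero orthogonal projections with sum $\Id$. Their ranges are mutually orthogonal. The \emph{Peirce spaces} of the frame are the spaces $\{e_aZe_c+e_cZe_a : Z\in\Sym^n\}$, and $\Sym^n$ is their orthogonal direct sum.

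\begin{definition}\label{def:adapted}
An orthogonal basis $\cF$ of $\Sym^n$ is \emph{adapted} if it contains a frame and each of its elements lies in a Peirce space of that frame. The \emph{support} of a matrix is the set of elements of $\cF$ on which it has a nonzero coordinate.
\end{definition}

The standard basis, formed by the matrices $E_{ii}$ and $E_{ij}+E_{ji}$, is adapted. Its coordinates are the entries $\sigma_{ij}$. Its image under any rotation $\Sigma\mapsto Q\Sigma Q^\top$ is also adapted.

\subsection{Gr\"obner bases}\label{subsec:gb}
Let $\cM$ be a finite set of Laurent monomials of total degree one. Its toric ideal $J_\cM\subseteq\R[y_m:m\in\cM]$ is the kernel of the map $y_m\mapsto m$. Fix a term order. A monomial in the $y_m$ is \emph{standard} if it is not in the initial ideal of $J_\cM$, that is, if it is the smallest monomial with its image. The reduced Gr\"obner basis of $J_\cM$ consists of binomials.

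If the initial ideal is squarefree, then the quotient by $J_\cM$ is normal \cite[Proposition~13.15]{Stu96} and hence Cohen--Macaulay \cite{Hoc72}. If the initial ideal is generated by quadrics, then the quotient is Koszul \cite{Fro99}.

\section{Pendant Extensions and the Walk Map}\label{sec:pendant}

In this section all linear spaces contain a fixed frame $e_1,\dots,e_r$. We call its indices \emph{classes}; for a colored graph they are the vertex colors. For a space $U$ of square matrices, put $\widehat U=\{u+u^\top:u\in U\}$.

\begin{definition}
A class $a$ is \emph{simplicial} in $\cL$ if $Ke_aK\in\cL$ for all $K\in\cL$.
\end{definition}

For an uncolored graph, this says that the neighbors of the vertex $a$ form a clique.

\begin{lemma}\label{lem:regression}
Let $S$ be a set of simplicial classes. Put $e=\sum_{a\in S}e_a$, $e'=\Id-e$, and
\[
\cJ=e\cL e,\qquad U=e\cL e',\qquad \cL'=e'\cL e'.
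\]
Then $\cL=\cJ\oplus\widehat U\oplus\cL'$, the space $\cJ$ is a Jordan algebra, $\cJ U\subseteq U$, and $u^\top v+v^\top u\in\cL'$ for all $u,v\in U$. Regard $\cL'$ as a model on the range of $e'$. Then $\cL^{-1}$ is the closure of the set of matrices
\begin{equation}\label{eq:regression}
\Sigma'+\beta\Sigma'+\Sigma'\beta^\top+\beta\Sigma'\beta^\top+Y,\qquad \Sigma'\in(\cL')^{-1},\ \beta\in U,\ Y\in\cJ .
\end{equation}
In particular, $\cL^{-1}$ is invariant under translation by $\cJ$.
\end{lemma}

\begin{proof}
We have $KeK\in\cL$ for all $K\in\cL$. Polarizing against $\Id$ shows that $\cL$ is stable under $K\mapsto eK+Ke$. The eigenspaces of this operator are the three blocks, which gives the direct sum. For $K=Y+u+u^\top$ with $Y\in\cJ$ and $u\in U$, we find
\[
KeK=Y^2+(Yu+u^\top Y)+u^\top u.
\]
This proves the three closure properties. They also imply $\beta^\top Y\beta\in\cL'$ for $\beta\in U$.

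Let $g=\Id+\beta$, so that $g^{-1}=\Id-\beta$. For $K'\in\cL'$, the matrix
\[
g^{-\top}(Y+K')g^{-1}=Y-Y\beta-\beta^\top Y+\beta^\top Y\beta+K'
\]
lies in $\cL$. This map from triples $(Y,K',\beta)$ to $\cL$ has bijective differential at $(e,e',0)$, so it is dominant. Inverting gives \eqref{eq:regression}, with $Y$ replaced by its inverse on the range of $e$. That inverse is again a generic element of $\cJ$.
\end{proof}

\begin{definition}\label{def:pendant}
The space $\cL=\cL^-\oplus\widehat U$ is a \emph{pendant extension} of $\cL^-$ at the class $p$ if $U$ is a nonzero space of matrices with the following properties.
\begin{enumerate}
\item[(P1)] There is a sum $e$ of projections $e_a$, over classes $a\ne p$ that are simplicial in $\cL^-$, such that $u=eue_p$ for all $u\in U$.
\item[(P2)] $u^\top u\in\R e_p$ for all $u\in U$.
\item[(P3)] $Ku\in U$ for all $K\in\cL^-$ and $u\in U$.
\end{enumerate}
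\end{definition}

The sum is automatically orthogonal, since $Ku\in U$ has trace zero.

\begin{prop}\label{prop:pendant}
For a pendant extension, $\cL^{-1}$ is the closure of the set of matrices
\begin{equation}\label{eq:pendant}
\Sigma^-+\beta\Sigma^-+\Sigma^-\beta^\top+\pi^\perp(\beta\Sigma^-\beta^\top),\qquad \Sigma^-\in(\cL^-)^{-1},\ \beta\in U.
\end{equation}
\end{prop}

\begin{proof}
Let $g=\Id+\beta$ and $K\in\cL^-$. By (P3) and the polarization of (P2), the matrix $g^{-\top}Kg^{-1}=K-K\beta-\beta^\top K+\beta^\top K\beta$ lies in $\cL$. As in the previous proof, the map $(K,\beta)\mapsto g^{-\top}Kg^{-1}$ is dominant. So the matrices $g\Sigma^-g^\top$ are dense in $\cL^{-1}$.

The matrix $Y=\pi(\beta\Sigma^-\beta^\top)$ lies in $e\cL^-e$ and depends only on $\beta$ and $e_p\Sigma^-e_p$. By Lemma~\ref{lem:regression}, for fixed $\beta$ the substitution $\Sigma^-\mapsto\Sigma^--Y$ is an automorphism of $(\cL^-)^{-1}$. Since $\beta Y=0$, the matrix $g(\Sigma^--Y)g^\top$ equals \eqref{eq:pendant}.
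\end{proof}

\begin{definition}\label{def:chain}
A \emph{pendant chain} for $\cL$ consists of a frame, a sequence $\cL_0\subset\dots\subset\cL_N=\cL$ of pendant extensions in which $\cL_0$ is a Jordan algebra containing the frame, and the following bases:
\begin{itemize}
\item a basis of $\cL_0$ formed by the $e_a$ and further matrices $A_l$, each in a Peirce space;
\item for each extension, a basis $u_i$ of $U$ such that each $u_i$ equals $e_au_i$ for some class $a$.
\end{itemize}
Start from $\sum_at_ae_a+\sum_ls_lA_l$. For each extension in turn, apply \eqref{eq:pendant} with $\beta=\sum_ix_iu_i/t_p$, where the $x_i$ are new variables. The result is the \emph{walk map}
\[
\Sigma=\sum_{m\in\cM}m\,A_m ,
\]
where $\cM$ is a finite set of Laurent monomials and each $A_m$ is nonzero. The $A_m$ are the \emph{walk matrices} of the chain.
\end{definition}

By Proposition~\ref{prop:pendant}, the walk map parametrizes $\cL^{-1}$. By induction, each walk matrix lies in a Peirce space. The walk map takes the place of the shortest path map of \cite{MS21,CMMS23}.

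\begin{example}\label{ex:chain}
(a) Consider the triangle on $1,2,3$ with an additional edge $\{3,4\}$, colored by the orbits of the transposition $(1\ 2)$. This is the running example of \cite{CMMS23}. Take the frame $E_{11}+E_{22}$, $E_{33}$, $E_{44}$, and let $\cL_0$ be spanned by the frame and $E_{12}+E_{21}$. Extend at the class of the vertex $3$ by $u_1=E_{13}+E_{23}$ and $u_2=E_{43}$. The walk map is
\[
\Sigma=\begin{pmatrix}t_1&s&x_1&x_1x_2/t_2\\ s&t_1&x_1&x_1x_2/t_2\\ x_1&x_1&t_2&x_2\\ x_1x_2/t_2&x_1x_2/t_2&x_2&t_3\end{pmatrix}.
\]

(b) Let $u$ be a $3\times2$ matrix without zero entries whose rows are unit vectors at mutual angles of $120^\circ$. Then $u^\top u=\frac32\Id_2$ and $uu^\top=\Id_3-\frac12H$, where $H$ is the adjacency matrix of a triangle. The model with concentration matrices $K$ below is a single pendant extension, with walk map $\Sigma$:
\[
K=\begin{pmatrix}k_1\Id_3&k_3u\\k_3u^\top&k_2\Id_2\end{pmatrix},\qquad
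\Sigma=\begin{pmatrix}t_1\Id_3-\frac{x^2}{2t_2}H&xu\\xu^\top&t_2\Id_2\end{pmatrix}.
\]
Its ideal is binomial, although its graph is the non-chordal graph $K_{3,2}$.
\end{example}

\section{Properties of Binomial Models}\label{sec:properties}

From now on we fix an adapted basis $\cF$, with frame $f_1,\dots,f_h$. Coordinates, supports and binomiality refer to $\cF$. We write $X=\cL^{-1}$.

\subsection{Charts}

\begin{definition}\label{def:chart}
A \emph{chart} of $\cL$ is a parametrization $\Sigma=\sum_{m\in\cM}mA_m$ of a dense subset of $X$ with the following properties.
\begin{enumerate}
\item $\cM$ is a finite set of monomials in $t_1^{\pm1},\dots,t_r^{\pm1}$ and further variables $s_l$, and it contains every variable $t_a$ and $s_l$.
\item The $A_m$ are real and nonzero, and their supports are pairwise disjoint.
\item The terms free of the $s_l$ are $t_1e_1,\dots,t_re_r$, where $e_1,\dots,e_r$ is a frame formed by sums of the $f_i$.
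\end{enumerate}
\end{definition}

Each variable $\xi$ of a chart is a linear function on $X$, namely the coefficient of $A_\xi$. Hence a chart is an isomorphism onto the open set $X\cap\{t_1\cdots t_r\ne0\}$. This set contains $\Id$, which is the point $t=1$, $s=0$. Taking the tangent space there, we see that the $e_a$ and the matrices
\[
B_l=\frac{\partial\Sigma}{\partial s_l}(1,0)
\]
form a basis of $\cL$ with disjoint supports. Here $B_l$ is the sum of those $A_m$ for which $m/s_l$ is a monomial in $t$.

We write $\nu_\xi(m)$ for the exponent of the variable $\xi$ in $m$. The symbol $\deg$ always denotes the \emph{total degree in the variables $s_l$}.

\begin{lemma}\label{lem:chart}
If $I_\cL$ is binomial, then $\cL$ has a chart.
\end{lemma}

\begin{proof}
The complex ideal of $X$ is prime and binomial. By \cite[Corollary~2.6]{ES96}, $\C[X]$ is therefore the algebra of an affine semigroup $Q$, in such a way that every coordinate is zero or a scalar multiple of a monomial. The torus acts on $X$ by rescaling coordinates, and two points are in the same orbit exactly when they have the same support.

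Let $\cD\cong\C^h$ be the algebra spanned by the $f_i$. The orbit $O$ of $\Id$ is $X\cap\cD^\times$, and it is a subgroup of $\cD^\times$. Inversion maps $O$ onto itself, and also onto $\cL_\C\cap\cD^\times$. So $\cL_\C\cap\cD$ is a unital subalgebra of $\cD$. It thus has a basis $e_1,\dots,e_r$ that is a frame formed by sums of the $f_i$.

Let $F$ be the face of $Q$ that corresponds to $O$. It is generated by the exponents of the coordinates of the $f_i$, and $\C[O]=\C[\Z F]$. Since $O=\{\sum_at_ae_a:t_a\ne0\}$, the coordinates of the $f_i$ that make up $e_a$ agree on $X$. We call their common value $t_a$. The exponents of $t_1,\dots,t_r$ form a basis of $\Z F$.

The open set $X\cap\{t_1\cdots t_r\ne0\}$ is the affine toric variety of $Q+\Z F$, and $O$ is its only closed orbit. It is smooth at $\Id$, and hence everywhere. By the classification of smooth affine toric varieties \cite[Theorem~1.3.12]{CLS11}, we have $Q+\Z F\cong\Z F\oplus\N^k$ for some $k$. Each basis vector of $\N^k$ is irreducible, so modulo $\Z F$ it is the exponent of some coordinate $s_l$.

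Every coordinate is now a scalar multiple of a monomial in $t^{\pm1}$ and $s$. The scalars are real because real points are dense. The coordinates outside the frame vanish at $\Id$, so the nonzero ones involve some $s_l$. Collecting equal monomials gives the chart.
\end{proof}

\subsection{Simplicial classes}
We keep the following assumption until the end of Section~\ref{sec:jordan}.

\begin{hyp}\label{hyp}
The space $\cL$ contains $\Id$ and has a chart $\Sigma=\sum_m mA_m$. Classes and Peirce spaces refer to the frame $e_1,\dots,e_r$ of this chart.
\end{hyp}

The next lemma is the key step. For a block graph, it says that a vertex at maximal distance from a given vertex is simplicial.

\begin{lemma}\label{lem:far}
\begin{enumerate}
\item A class $a$ is simplicial if and only if $t_a$ occurs in no monomial of $\cM$ other than $t_a$ itself.
\item Let $a$ and $q$ be classes with $\deg(e_a\Sigma e_q)=\deg(\Sigma e_q)$. Then $a$ is simplicial. In particular, a simplicial class exists.
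\end{enumerate}
\end{lemma}

\begin{proof}
(1) The condition on $t_a$ means that $\partial\Sigma/\partial t_a=e_a$. If it holds, then $e_a\in\Sigma\cL\Sigma$ at a generic point, so $a$ is simplicial. Conversely, if $a$ is simplicial, then $X$ is invariant under translation by $e_a$, by Lemma~\ref{lem:regression}. This translation changes no variable except $t_a$, so $\partial\Sigma/\partial t_a=e_a$.

(2) Let $d=\deg(\Sigma e_q)$. The vector field $V=\Sigma e_q\Sigma$ is tangent to $X$, and $\deg V\le2d$. Write $V=\sum_\xi\dot\xi\,\partial\Sigma/\partial\xi$, where $\xi$ runs over the variables. Then $\dot\xi$ is the coefficient of $A_\xi$ in $V$, so $\deg\dot\xi\le 2d$.

Let $m\in\cM$ have positive degree. The coefficient of $A_m$ in $V$ is
\[
m\Big(\sum_c\nu_{t_c}(m)\frac{\dot t_c}{t_c}+\sum_l\nu_{s_l}(m)\frac{\dot s_l}{s_l}\Big),
\]
and it has degree at most $2d$. So the bracket has degree less than $2d$. The second sum also has degree less than $2d$, and therefore so does the first.

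Since $\cF$ is adapted, the Peirce components of $A_m$ are supported inside the support of $A_m$. Consequently
\[
\tr(e_c)\,\dot t_c=\ip{V}{e_c}=\|e_c\Sigma e_q\|^2=\sum_{m'\in\cM}\|e_cA_{m'}e_q\|^2\,(m')^2 .
\]
The monomials $(m')^2/t_c$ are distinct for distinct pairs $(m',c)$, because $t_c$ is the only variable with an odd exponent. So nothing cancels in the first sum. It follows that $\nu_{t_c}(m)\,\|e_cA_{m'}e_q\|^2=0$ whenever $\deg m'=d$. For $c=a$ we obtain $\nu_{t_a}(m)=0$, and (1) applies.
\end{proof}

From now on $S$ is the set of \emph{all} simplicial classes, and $e,e',\cJ,U,\cL'$ are as in Lemma~\ref{lem:regression}. We sort the terms of the chart accordingly.

Let $a\in S$. By Lemma~\ref{lem:regression} applied to $\{a\}$, both $\cL$ and $X$ are invariant under $Z\mapsto gZg$ for $g=\Id+(\lambda-1)e_a$ with $\lambda\neq 0$. These maps rescale each coordinate. Coordinates that are proportional on $X$ must be rescaled by the same factor. Hence every $A_m$ is an eigenvector of these maps.

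In particular, $A_m$ lies in $e'\Sym^ne'$, in the off-diagonal block, or in $e\Sym^ne$. We then say that $m$ has \emph{weight} $0$, $1$ or $2$, respectively. Weight is additive under multiplication of monomials. By Lemma~\ref{lem:far}(1), each $B_l$ is also an eigenvector, with the same eigenvalues as $A_{s_l}$. We draw three conclusions.

\begin{itemize}
\item If $s_l$ has weight two, then $B_l\in\cJ$. Translation by $B_l$ preserves $X$ and changes only the variable $s_l$, so $\partial\Sigma/\partial s_l=B_l$. Thus a variable of weight two occurs in no other monomial. The matrices of these variables form a basis of $\cJ$, and each lies in a Peirce space.
\item The matrix $\Sigma'=e'\Sigma e'$ involves only variables of weight zero. By \eqref{eq:regression}, it is a chart of $\cL'$.
\item We denote the variables of weight one by $x_i$ and put $u_i=eB_ie'$. The $u_i$ form an orthogonal basis of $U$, and each $u_i$ equals $e_au_i$ for some $a\in S$.
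\end{itemize}
At a generic point we may therefore rewrite \eqref{eq:regression} as
\begin{equation}\label{eq:split}
\Sigma=\Sigma'+\beta\Sigma'+\Sigma'\beta^\top+\pi^\perp(\beta\Sigma'\beta^\top)+Y .
\end{equation}
Here $Y$ collects the terms $\xi A_\xi$ of the variables $\xi$ of weight two, and $\pi^\perp(\beta\Sigma'\beta^\top)$ collects the other terms of weight two.

We can now prove the analogue of edge regularity for colored graphs.

\begin{lemma}\label{lem:regular}
We have $B_l=A_{s_l}$ for all $l$, and every $A_m$ lies in a Peirce space.
\end{lemma}

\begin{proof}
It suffices to show that each $B_l$ equals $A_{s_l}$ and lies in a Peirce space. Indeed, $\cL$ and $X$ are then invariant under $Z\mapsto DZD$ for all invertible $D=\sum_a\lambda_ae_a$, and the rescaling argument above applies to all classes.

We use induction on $r$. Variables of weight two were treated above, and those of weight zero are covered by induction, as $S\ne\emptyset$. So consider a variable $x_i$. Put $u=u_i$, and $u^p=ue_p$ for $p\notin S$.

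Evaluate \eqref{eq:split} at $\Sigma'=D=\sum_{p\notin S}t_pe_p$ and $\beta=\lambda u$. Then $e\Sigma e'=\lambda\sum_pt_pu^p$. On this locus, $x_i$ is the only variable $s_l$ of weight at most one that is nonzero. It follows that $x_i=\lambda t_{p_0}$ for some class $p_0$, and that the terms of the chart that contribute to $B_i$ are
\[
\frac{x_it_p}{t_{p_0}}\,\big(u^p+(u^p)^\top\big)\qquad\text{for } u^p\ne0 .
\]
We must show that there is only one such term. Suppose that $u^p$ and $u^q$ are both nonzero, with $p\ne q$.

The form of these terms shows that $t_q\ip{\Sigma}{u^p}/\|u^p\|^2=t_p\ip{\Sigma}{u^q}/\|u^q\|^2$ on $X$. Taking $\beta=u$ in \eqref{eq:regression} gives
\[
t_q\,\frac{\ip{u\Sigma'}{u^p}}{\|u^p\|^2}=t_p\,\frac{\ip{u\Sigma'}{u^q}}{\|u^q\|^2}\qquad\text{for all }\Sigma'\in(\cL')^{-1}.
\]
Let $R=(u^p)^\top u^q$. The matrix $R+R^\top$ is a Peirce component of $u^\top u\in\cL'$, so it lies in $\cL'$ by induction. It is a multiple of $D(R+R^\top)D$, and hence tangent to $(\cL')^{-1}$ at $D$. Differentiating in this direction gives
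\[
\|R\|^2\big(t_q/\|u^p\|^2-t_p/\|u^q\|^2\big)=0
\]
for all $D$. Therefore $R=0$.

On the locus considered above, we also have $\pi^\perp(\beta\Sigma'\beta^\top)=\sum_p\lambda^2t_p\,\pi^\perp(u^p(u^p)^\top)$. The $\lambda^2t_p$ are distinct monomials of the form $x_i^2t_p/t_{p_0}^2$, so their coefficients are mutually orthogonal. Put $Y_p=\pi(u^p(u^p)^\top)\in\cJ$, and define $Y_q$ in the same way. Then
\[
\ip{Y_p}{Y_q}=\ip{u^p(u^p)^\top}{u^q(u^q)^\top}=\|R\|^2=0 .
\]

Finally, let $\mu$ be the coefficient of $u$ when $Y_pu\in U$ is expanded in the basis $u_k$. Both $u^p$ and $u^q$ are orthogonal to all other $u_k$. Hence
\[
\mu\|u^q\|^2=\ip{Y_pu}{u^q}=\ip{Y_p}{Y_q}=0,\qquad \mu\|u^p\|^2=\ip{Y_pu}{u^p}=\|Y_p\|^2 .
\]
So $Y_p=0$. This is impossible, since $\tr Y_p=\|u^p\|^2>0$.
\end{proof}

Thus $\cL$ is spanned by the matrices $A_\xi$ of the variables, and all other $A_m$ are orthogonal to $\cL$. In other words,
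\begin{equation}\label{eq:sufficient}
\pi(\Sigma)=\sum_\xi\xi A_\xi .
\end{equation}
For a class $p$, let $\partial_p(m)\in\{0,1,2\}$ be the number of indices of the Peirce space of $A_m$ that equal $p$. This is the weight of $m$ under rescaling of $e_p$, so $\partial_p$ extends to an additive function on all Laurent monomials.

\section{Reduction to Jordan Algebras}\label{sec:jordan}

If every class is simplicial, then $\cL=\cJ$ is a Jordan algebra and $\cM$ consists of the variables. In this section we adopt Hypothesis~\ref{hyp}, assume that some class is not simplicial, and exhibit $\cL$ as a pendant extension.

For $u,v\in U$ put
\[
\Lambda(u,v)=\ip{u\Sigma'}{v}=\tfrac12\ip{\Sigma'}{u^\top v+v^\top u}.
\]
By \eqref{eq:sufficient}, this is a linear form in the variables of weight zero, and it determines the matrix $u^\top v+v^\top u\in\cL'$. In \eqref{eq:split} we have $x_i=\Lambda(\beta,u_i)/\|u_i\|^2$. Write $e\Sigma e'=\sum_ix_iN_i$, where the $N_i$ involve only variables of weight zero. Comparing with \eqref{eq:regression} gives
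\begin{equation}\label{eq:N}
u\Sigma'=\sum_i\frac{\Lambda(u,u_i)}{\|u_i\|^2}\,N_i\qquad\text{for all }u\in U .
\end{equation}

For $p\notin S$, define
\[
U_p=\{u\in U : u^\top v+v^\top u\in\R e_p\text{ for all }v\in U\}.
\]
If $u\in U_p$, then $u=ue_p$, and taking traces gives $\Lambda(u,v)=t_p\ip{u}{v}$ for all $v\in U$. Since $\cJ$ consists of symmetric matrices and preserves $U$, it also preserves $U_p$.

\begin{lemma}\label{lem:leaf}
There are a class $p\notin S$ and a nonempty set $\alpha$ of indices such that $U_p$ is spanned by $\{u_i:i\in\alpha\}$.
\end{lemma}

\begin{proof}
Let $d=\deg\Sigma'$, and choose $q\notin S$ with $\deg(\Sigma'e_q)=d$. No class outside $S$ is simplicial, so Lemma~\ref{lem:far}(2) gives $\deg(e\Sigma e_q)>d$. Hence the set $\Delta=\{i:\deg N_i\ge d\}$ is nonempty.

The summands in \eqref{eq:N} take values in mutually orthogonal spaces, so they do not cancel. The left side has degree at most $d$. Therefore, if $i\in\Delta$, then $\Lambda(u,u_i)$ involves no variable $s_l$, for any $u\in U$. This means that $u^\top u_i+u_i^\top u$ lies in the span of the frame. By Lemma~\ref{lem:regular}, $u_i=u_ie_p$ for some class $p$, and it follows that $u_i\in U_p$. Fix a class $p$ that arises in this way, and let $\alpha=\{i\in\Delta:u_i=u_ie_p\}$.

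Let $v=\sum_kv_ku_k$ be a nonzero element of $U_p$. Then \eqref{eq:N} reads $v\Sigma'=t_p\sum_kv_kN_k$. Since $v^\top v$ is a positive multiple of $e_p$, we have $\deg(v\Sigma')=\deg(e_p\Sigma')$. Taking $v=u_i$ with $i\in\alpha$ shows that this number is at least $d$. So every nonzero $v\in U_p$ has $v_k\ne0$ for some $k\in\alpha$. As $U_p$ contains the $u_i$ with $i\in\alpha$, it equals their span.
\end{proof}

Fix $p$ and $\alpha$ as in Lemma~\ref{lem:leaf}. We rescale the variables so that $u_i^\top u_i=e_p$ for $i\in\alpha$. Note that $u_i^\top u_k$ is skew-symmetric for distinct $i,k\in\alpha$.

Let $U^-$ be the span of the remaining $u_k$. It is the orthogonal complement of $U_p$ in $U$, so $\cJ U^-\subseteq U^-$ and $\Lambda(U_p,U^-)=0$. Write $\beta=\beta_p+\beta^-$ accordingly in \eqref{eq:split}. Then
\[
\beta_p=\sum_{i\in\alpha}z_iu_i,\qquad z_i:=x_i/t_p,
\]
while $\beta^-$ does not depend on the $x_i$ with $i\in\alpha$.

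\begin{lemma}\label{lem:ranges}
If $u\in U_p$ and $v\in U^-$, then $u^\top v=0$.
\end{lemma}

\begin{proof}
The matrix $R=u^\top v$ is skew-symmetric because $\Lambda(u,v)=0$. Let $W$ be the span of the real points of $(\cL')^{-1}$. It contains $\cL'$.

Consider the degree of $\pi^\perp(\beta\Sigma'\beta^\top)$ in the variables $x_i$ with $i\in\alpha$. Its part of degree two is $\pi^\perp(\beta_p\Sigma'\beta_p^\top)$, and its part of degree zero is $\pi^\perp(\beta^-\Sigma'(\beta^-)^\top)$. These two parts involve different matrices $A_m$. Hence $\pi^\perp(uZu^\top)$ is orthogonal to $\pi^\perp(vZ'v^\top)$ for all $Z,Z'\in W$. Equivalently,
\begin{equation}\label{eq:orth}
\tr(ZRZ'R^\top)=\ip{\pi(uZu^\top)}{vZ'v^\top}.
\end{equation}

Let $W_0=W\cap e_p^\perp$. Since $u^\top\cJ u\subseteq\R e_p$, we have $\pi(uZu^\top)=0$ for $Z\in W_0$. Taking $Z'=e'$ in \eqref{eq:orth} thus gives $\tr(ZRR^\top)=0$ for all $Z\in W_0$.

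Now put $Y=\pi(uu^\top)\in\cJ$, and take $Z=e'$ and $Z'\in W_0$. Since $R^\top R=RR^\top$, we obtain
\[
\ip{v^\top Yv}{Z'}=\tr(Z'R^\top R)=0 .
\]
The matrix $v^\top Yv$ lies in $\cL'\subseteq W$, so it is a multiple of $e_p$. This holds for every $v\in U^-$. By polarization, $(Yv)^\top w+w^\top Yv\in\R e_p$ for all $w\in U^-$. The same holds for $w\in U_p$ by the definition of $U_p$. Hence $Yv\in U_p\cap U^-=0$. Finally, \eqref{eq:orth} with $Z=Z'=e'$ gives $\|R\|^2=\tr(v^\top Yv)=0$.
\end{proof}

\begin{prop}\label{prop:peel}
Let $\cL^-=\cJ\oplus\widehat{U^-}\oplus\cL'$, and let $\Sigma^-$ be obtained from $\Sigma$ by setting $x_i=0$ for $i\in\alpha$. Then $\Sigma^-$ is a chart of $\cL^-$, and $\cL$ is the pendant extension of $\cL^-$ by $U_p$. Moreover, $\Sigma$ is given by \eqref{eq:pendant} with $\beta=\sum_{i\in\alpha}z_iu_i$.
\end{prop}

\begin{proof}
Let $K=Y+v+v^\top+K'\in\cL^-$ and $a\in S$. The matrix $Ke_aK$ lies in $\cL$, and its off-diagonal block $Ye_av$ lies in $U^-$. So $a$ is simplicial in $\cL^-$, which gives (P1). Property (P2) holds by the definition of $U_p$. For $u\in U_p$, Lemma~\ref{lem:ranges} gives $Ku=Yu+v^\top u=Yu\in U_p$, which is (P3).

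By Lemma~\ref{lem:regression}, $(\cL^-)^{-1}$ is parametrized by \eqref{eq:split} with $\beta=\beta^-$. This parametrization is $\Sigma^-$, which is therefore a chart.

We have $\beta_p\Sigma^-=\beta_p\Sigma'+\beta_p\Sigma'(\beta^-)^\top$ and $\beta_p\Sigma^-\beta_p^\top=\beta_p\Sigma'\beta_p^\top$. The cross term $\beta_p\Sigma'(\beta^-)^\top$ is orthogonal to $\cJ$, because $\Lambda(Y\beta_p,\beta^-)=0$ for $Y\in\cJ$. So expanding \eqref{eq:split} with $\beta=\beta_p+\beta^-$ yields \eqref{eq:pendant}.
\end{proof}

For the Gr\"obner basis we need to know exactly which terms of \eqref{eq:pendant} are nonzero. Let $\cM^-$ be the set of monomials of $\Sigma^-$. For $i,k\in\alpha$, put $P_{ik}=u_iu_k^\top+u_ku_i^\top$, and write $i\sim k$ if $P_{ik}\in\cJ$.

\begin{prop}\label{prop:monomials}
The relation $\sim$ is symmetric and transitive, and
\[
\cM=\{m\,z_{i_1}\cdots z_{i_j} : m\in\cM^-,\ 0\le j\le\partial_p(m),\ i_1,\dots,i_j\in\alpha\}\setminus\{t_pz_iz_k:i\sim k\}.
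\]
\end{prop}

\begin{proof}
Each product $mz_{i_1}\cdots z_{i_j}$ determines $m$ and the multiset of indices. So we can read off its coefficient from \eqref{eq:pendant}.

The coefficient of $mz_i$ is $u_iA_m+A_mu_i^\top$, which vanishes if $\partial_p(m)=0$. By (P3), the inverses of matrices in $\cL^-$ preserve $U_p$, and hence so does $A_m$. Thus $u_iA_mu_i=0$, and $(u_iA_m+A_mu_i^\top)u_i=A_me_p$. This is nonzero if $\partial_p(m)\ge1$.

Put $Z=A_m$. Up to a factor $2$, the coefficient of $mz_iz_k$ is $\pi^\perp(u_iZu_k^\top+u_kZu_i^\top)$. It vanishes unless $\partial_p(m)=2$. For $m=t_p$, it vanishes exactly when $i\sim k$.

Now let $\partial_p(m)=2$ and $m\ne t_p$. Then $Z$ is orthogonal to $e_p$. As in the proof of Lemma~\ref{lem:ranges}, $\pi(uZu^\top)=0$ for all $u\in U_p$, so $\pi^\perp$ may be dropped. The coefficient $u_iZu_i^\top$ of $mz_i^2$ is nonzero. For $i\ne k$, let $R=u_i^\top u_k=-R^\top$. Then
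\[
\|u_iZu_k^\top+u_kZu_i^\top\|^2=2\|Z\|^2+2\tr(ZRZR)=2\|Z\|^2-2\ip{u_iZu_i^\top}{u_kZu_k^\top}.
\]
The last inner product is zero, because it pairs the coefficients of two distinct monomials. So the coefficient of $mz_iz_k$ is nonzero. This proves the formula for $\cM$.

It remains to prove transitivity. The matrices $\pi^\perp(P_{ik})$ with $i\le k$ are mutually orthogonal. So if a linear combination of these $P_{ik}$ lies in $\cJ$, then so does each $P_{ik}$ that occurs in it. Suppose that $i\sim k$ and $k\sim l$. We may assume that $k\notin\{i,l\}$.

\emph{Case 1:} Suppose that $Y=P_{ik}$ is nonzero; the case $P_{kl}\ne0$ is symmetric. Write $Yu_k=\sum_jc_ju_j$ and $Yu_l=\sum_jc'_ju_j$. Then $c_i\ne0$, since $\ip{Yu_k}{u_i}=\frac12\|Y\|^2$. The Jordan algebra $\cJ$ contains
\[
YP_{kl}+P_{kl}Y=\sum_jc_jP_{jl}+\sum_jc'_jP_{kj},
\]
in which $P_{il}$ has coefficient $c_i$. Hence $i\sim l$.

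\emph{Case 2:} Suppose that $P_{ik}=P_{kl}=0$. From $P_{ik}u_i=0$ we get $u_k=-u_iu_k^\top u_i$. By symmetry, $u_i$, $u_k$ and $u_l$ have the same range. If $l\ne i$, then $u_l=u_iR$ with $R=u_i^\top u_l$ skew-symmetric, so $P_{il}=u_i(R^\top+R)u_i^\top=0$. If $l=i$, note that $P_{ii}$ and $P_{kk}$ both equal twice the projection onto the common range. So $\pi^\perp(P_{ii})$ is orthogonal to itself, and $i\sim i$.
\end{proof}

\section{Gr\"obner Bases of Binomial Models}\label{sec:main}

Consider finite sets $\cM$ of Laurent monomials of total degree one that contain $t_1,\dots,t_r$, and in which $t_q$ has a positive exponent only in the monomial $t_q$. We call such a set \emph{good} if there is a term order with the following properties.
\begin{enumerate}
\item[(G1)] The initial ideal of $J_\cM$ is generated by products of two distinct variables.
\item[(G2)] For every class $q$, the product $y_{t_q}y_m$ is not standard if $\nu_{t_q}(m)<0$.
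\end{enumerate}
The second condition serves to make the induction work.

\begin{prop}\label{prop:sorting}
Let $\cM^-$ be good and let $p$ be a class. Let $\partial_p$ be an additive function on Laurent monomials with values in $\{0,1,2\}$ on $\cM^-$ and with $\partial_p(t_p)=2$. Put $\kappa(m)=\partial_p(m)$ for $m\ne t_p$, and choose $\kappa(t_p)\in\{1,2\}$. Let $z_i=x_i/t_p$, where $x_1,\dots,x_k$ are new variables. Then
\[
\cM=\{m\,z_{i_1}\cdots z_{i_j}:m\in\cM^-,\ 0\le j\le\kappa(m)\}
\]
is good.
\end{prop}

\begin{proof}
Put $z_0=1$. Each element of $\cM$ is uniquely a product of a \emph{base} $m\in\cM^-$ and exactly $\kappa(m)$ factors $z_i$ with $i\geq 0$. We call the indices of these factors its \emph{labels}. The base of a monomial in the variables $y$ is obtained by replacing each variable by the variable of its base.

Choose an injection $\rho:\cM^-\to\N$ that is largest at $t_p$. To a variable with base $m$ we assign two weights. The weight $\omega_1$ is $-\rho(m)$ times the sum of its labels. The weight $\omega_2$ is $-\sqrt{|i-j|}$ if it has two labels $i$ and $j$, and $0$ otherwise. We compare monomials first by degree, then by their bases in the given order for $\cM^-$, then by $\omega_1$, then by $\omega_2$, and finally by any fixed term order. This defines a term order.

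Call a product $yy'$ of two variables with bases $m$ and $m'$ \emph{sorted} if the following hold.
\begin{enumerate}
\item[(a)] The base $y_my_{m'}$ is standard.
\item[(b)] If $\rho(m)<\rho(m')$, then no label of $y$ exceeds a label of $y'$. The same holds with the roles exchanged.
\item[(c)] If $m=m'$ and $\kappa(m)=2$, then the four labels $j_1\le j_2\le j_3\le j_4$ are paired as $\{j_1,j_3\}$ and $\{j_2,j_4\}$.
\end{enumerate}

\emph{Step 1: a product that is not sorted is not standard.} Suppose that (a) fails, and let $y_ny_{n'}$ be the standard monomial with $nn'=mm'$. Any factorization of $mm'$ into elements of $\cM^-$ uses $t_p$ at least $\max(0,\nu_{t_p}(mm'))$ times. By (G2), the standard factorization attains this bound. As $\partial_p$ is additive, it follows that
\[
\kappa(n)+\kappa(n')\ge\kappa(m)+\kappa(m').
\]
So the nonzero labels of $yy'$ can be distributed over $n$ and $n'$. This gives a smaller monomial with the same image.

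If (b) fails, then exchanging two offending labels keeps the base and decreases $\omega_1$. If (c) fails, we pair the labels as prescribed. This keeps the base and $\omega_1$, and we claim that it decreases $\omega_2$. The pairing $\{j_1,j_2\},\{j_3,j_4\}$ differs from the prescribed one only if $j_2<j_3$, and then both gaps increase. The pairing $\{j_1,j_4\},\{j_2,j_3\}$ differs from it only if $j_1<j_2$ and $j_3<j_4$. In that case the gaps keep their sum and move closer together, so the claim follows from the strict concavity of the square root.

\emph{Step 2: a monomial whose quadratic divisors are all sorted is determined by its image.} Its base is standard, by (a) and (G1). The image determines the multiset of nonzero labels and the image of the base. Hence it determines the base, and with it the number of labels equal to zero. Condition (b) then determines which labels belong to each $m\in\cM^-$. If $m$ occurs $c$ times and carries the labels $j_1\le\dots\le j_{2c}$, then (c) forces the pairs $\{j_1,j_{c+1}\},\dots,\{j_c,j_{2c}\}$.

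By Steps 1 and 2, the standard monomials are exactly those whose quadratic divisors are all sorted. The square of a variable is sorted, so (G1) holds for $\cM$.

\emph{Step 3: property} (G2). For $q\ne p$, labels do not affect $\nu_{t_q}$, so (G2) follows from (a). For $q=p$, suppose that $y_{t_p}y'$ is sorted, and let $m$ be the base of $y'$. The variable $y_{t_p}$ has at least one label, and all its labels are zero. If $m\ne t_p$, then $\nu_{t_p}(m)=0$ by (a), and all labels of $y'$ are zero by (b). If $m=t_p$, then $y'$ has at most one nonzero label, by (c). In both cases the element of $\cM$ that corresponds to $y'$ has $\nu_{t_p}\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
We work in an arbitrary adapted basis. Clearly (2) implies (1). If (3) holds, then every coordinate of the walk map is a scalar multiple of a monomial. So $I_\cL$ is the kernel of a monomial map, which gives (1).

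Assume (1). By Lemma~\ref{lem:chart}, $\cL$ has a chart. As long as some class is not simplicial, Proposition~\ref{prop:peel} passes to a chart of a smaller space with the same frame. The process ends at a Jordan algebra. In this way we obtain a pendant chain whose walk map is the chart, up to rescaling the variables. This proves (3).

At the bottom of the chain, the set of monomials consists of the variables. Its toric ideal is zero, so it is good. Consider one extension in the chain. By Proposition~\ref{prop:monomials}, the set $\alpha$ splits into equivalence classes of $\sim$ and a remaining set of indices that are related to no index. Apply the construction of Proposition~\ref{prop:sorting} once for each equivalence class, with $\kappa(t_p)=1$, and once for the remaining set, with $\kappa(t_p)=2$. Since $\partial_p(z_i)=-1$, these steps together turn $\cM^-$ into the set described in Proposition~\ref{prop:monomials}. By induction, the set $\cM$ of the chart is good.

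For each $m\in\cM$, choose one coordinate in the support of $A_m$. After rescaling, the relations among the chosen coordinates form the ideal $J_\cM$. Every other coordinate is a scalar multiple, possibly zero, of a chosen one on $X$. Take an elimination order in which these other coordinates are the leading terms of their linear relations. The linear relations and the reduced Gr\"obner basis of $J_\cM$ together form a Gr\"obner basis of $I_\cL$. This proves (2), and the three ring-theoretic properties follow from Section~\ref{subsec:gb}.

Finally, by \eqref{eq:sufficient} the equation $\pi(\Sigma)=\pi(C)$ forces $\xi=\ip{C}{A_\xi}/\|A_\xi\|^2$ for every variable $\xi$. For generic $C$, these values determine a unique point of $X$, and that point is invertible. So the maximum likelihood degree is one, and the estimate is the walk map evaluated at these values.
\end{proof}

\begin{corollary}\label{cor:hidden}
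Let $\Id\in\cL$. The ideal $I_\cL$ is binomial in some adapted basis if and only if $\cL$ has a pendant chain whose walk matrices are pairwise orthogonal.
\end{corollary}

\begin{proof}
Matrices with disjoint supports are orthogonal, which gives one direction. Conversely, the walk matrices include the frame and lie in Peirce spaces. If they are orthogonal, then they extend to an adapted basis.
\end{proof}

\begin{corollary}\label{cor:colored}
Let $\cG$ be a colored graph, not necessarily connected, whose vertex colors differ from its edge colors. If its ideal is binomial in the entries $\sigma_{ij}$, then every component of $\cG$ is a block graph, and the ideal has a squarefree Gr\"obner basis in degrees one and two. In particular, every RCOP block graph and every connected triangle-regular block graph has a normal, Cohen--Macaulay and Koszul coordinate ring.
\end{corollary}

\begin{proof}
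The matrices $A_\xi$ of a chart form a basis of the space of $\cG$ with disjoint supports. So they are multiples of the indicator matrices of the colors. Hence each space in the chain constructed above belongs to a colored subgraph of $\cG$. Squaring a matrix with positive entries on all edges shows that the components of the first subgraph are complete.

In an extension, apply (P2) and (P3) to the $0/1$ matrix $u\in U$ of all new edges. By (P2), a vertex in the classes of $e$ receives at most one new neighbor $j$. By (P3), its whole component is then joined to $j$. By (P1), that component consists of simplicial vertices, so it is complete. Thus every extension glues complete graphs at single vertices, and all components remain block graphs.

The other claims follow from Theorem~\ref{thm:intro}, since the ideals of the graphs in the last sentence are binomial by \cite{CMMS23,BDM25}.
\end{proof}

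\subsection{Discussion}
Corollary~\ref{cor:hidden} reaches RCOP graphs that are not block graphs.

\begin{example}
Let $\cG$ be $K_4$ without the edge $\{3,4\}$, colored by the orbits of $(1\ 2)$. By Corollary~\ref{cor:colored}, its ideal is not binomial in the entries. Replace the first two random variables by their sum and their difference, each divided by $\sqrt2$. The model becomes that of an uncolored path on three vertices together with an isolated vertex. So the ideal is binomial in an adapted basis.
\end{example}

One might hope that Theorem~\ref{thm:intro} holds for every model that becomes binomial after a complex linear change of coordinates, which is the notion used in \cite{BDGMM26}. This fails already for a colored tree on four vertices.

\begin{example}\label{ex:cubic}
Let $\cG$ be the star with center $0$ and leaves $1,2,3$. The vertices $1$ and $2$ share a color, and all other colors are distinct. By Lemma~\ref{lem:regression}, the linear forms $\sigma_{11}+\sigma_{22}$ and $\sigma_{33}$ are unconstrained, while
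\[
\sigma_{00}=t,\qquad \sigma_{0j}=t\beta_j,\qquad \sigma_{jk}=t\beta_j\beta_k\quad(1\le j<k\le3),\qquad \sigma_{11}-\sigma_{22}=t(\beta_1^2-\beta_2^2).
\]
Put $z=\beta_1+\mathrm{i}\beta_2$, $w=\beta_1-\mathrm{i}\beta_2$ and $v=\beta_3$. After a complex linear change, these eight coordinates become
\[
t,\quad tz,\quad tw,\quad tv,\quad tzv,\quad twv,\quad tz^2,\quad tw^2 .
\]
So the ideal becomes binomial. The monomial $t^3z^2w^2v^2$ has exactly two factorizations into these, namely $(tzv)^2(tw^2)$ and $(twv)^2(tz^2)$. They have no factor in common, so their difference is a minimal generator of degree three.

The same eight monomials, together with two unconstrained entries, parametrize the entries of $\cL^{-1}$ for the real space $\cL=\{K:k_{11}=k_{22}=k_{13}=k_{23}=0\}$. Hence the hypothesis $\Id\in\cL$ cannot simply be omitted from Theorem~\ref{thm:intro} either.
\end{example}

The last space contains no positive definite matrix, and the change of coordinates in the example is not real. Two cases therefore remain that we have not been able to settle.

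\begin{question}
Is $I_\cL$ generated in degrees one and two if it is binomial in the entries $\sigma_{ij}$ and $\cL$ is only assumed to contain a positive definite matrix? Is this true if $\Id\in\cL$ and $I_\cL$ is binomial in a real basis that is not adapted?
\end{question}

\begin{thebibliography}{BDGMM26}

\bibitem[AHOT08]{AHOT08} S.~Aoki, T.~Hibi, H.~Ohsugi and A.~Takemura, \emph{Gr\"obner bases of nested configurations}, J. Algebra \textbf{320} (2008), 2583--2593.

\bibitem[BDGMM26]{BDGMM26} B.~Biaggi, J.~Draisma, F.~Gesmundo, A.~Maraj and M.~Mi\v{s}inov\'a, \emph{Computing the continuous symmetries of a parametrized variety}, arXiv:2607.02676.

\bibitem[BDM25]{BDM25} B.~Biaggi, J.~Draisma and M.~Mi\v{s}inov\'a, \emph{Binomiality of colored Gaussian models}, arXiv:2507.06437.

\bibitem[CGIK26]{CGIK26} A.~Chojecki, P.~Graczyk, H.~Ishi and B.~Ko{\l}odziejek, \emph{A new class of colored Gaussian graphical models with explicit normalizing constants}, arXiv:2601.16945.

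\bibitem[CLS11]{CLS11} D.~Cox, J.~Little and H.~Schenck, \emph{Toric Varieties}, American Mathematical Society, 2011.

\bibitem[CMMS23]{CMMS23} J.~I.~Coons, A.~Maraj, P.~Misra and M.-\c{S}.~Sorea, \emph{Symmetrically colored Gaussian graphical models with toric vanishing ideals}, SIAM J. Appl. Algebra Geom. \textbf{7} (2023), 133--158.

\bibitem[CMR24]{CMR24} E.~Cardwell, A.~Maraj and A.~Ribot, \emph{Toric multivariate Gaussian models from symmetries in a tree}, arXiv:2412.00895.

\bibitem[ES96]{ES96} D.~Eisenbud and B.~Sturmfels, \emph{Binomial ideals}, Duke Math. J. \textbf{84} (1996), 1--45.

\bibitem[Fr\"o99]{Fro99} R.~Fr\"oberg, \emph{Koszul algebras}, in: Advances in Commutative Ring Theory, Dekker, 1999, 337--350.

\bibitem[HL08]{HL08} S.~H{\o}jsgaard and S.~L.~Lauritzen, \emph{Graphical Gaussian models with edge and vertex symmetries}, J. R. Stat. Soc. Ser. B \textbf{70} (2008), 1005--1027.

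\bibitem[Hoc72]{Hoc72} M.~Hochster, \emph{Rings of invariants of tori, Cohen--Macaulay rings generated by monomials, and polytopes}, Ann. of Math. \textbf{96} (1972), 318--337.

\bibitem[Jen88]{Jen88} S.~T.~Jensen, \emph{Covariance hypotheses which are linear in both the covariance and the inverse covariance}, Ann. Statist. \textbf{16} (1988), 302--322.

\bibitem[KV24]{KV24} T.~Kahle and J.~Vill, \emph{Efficiently deciding if an ideal is toric after a linear coordinate change}, arXiv:2408.14323.

\bibitem[Lau96]{Lau96} S.~L.~Lauritzen, \emph{Graphical Models}, Oxford University Press, 1996.

\bibitem[MS21]{MS21} P.~Misra and S.~Sullivant, \emph{Gaussian graphical models with toric vanishing ideals}, Ann. Inst. Statist. Math. \textbf{73} (2021), 757--785.

\bibitem[Stu96]{Stu96} B.~Sturmfels, \emph{Gr\"obner Bases and Convex Polytopes}, American Mathematical Society, 1996.

\bibitem[SU10]{SU10} B.~Sturmfels and C.~Uhler, \emph{Multivariate Gaussians, semidefinite matrix completion, and convex algebraic geometry}, Ann. Inst. Statist. Math. \textbf{62} (2010), 603--638.

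\end{thebibliography}

\end{document}
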